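\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\onerush}{\texorpdfstring{$1\times1$}{1x1} Rush Hour}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\tikzset{
  vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.3mm,font=\scriptsize},
  gate/.style={rectangle,draw,fill=gray!25,inner sep=0pt,minimum size=4.3mm,font=\scriptsize},
  thr/.style={->,line width=1.6pt}, free/.style={->}, port/.style={->,dashed}}
\newcommand{\opencell}[2]{\filldraw[fill=white,draw=gray] (#1-.5,#2-.5) rectangle +(1,1);}
\newcommand{\hcars}[1]{\foreach \x/\y in {#1}{\opencell{\x}{\y}
  \draw[line width=2pt] (\x-.3,\y) -- +(.6,0);}}
\newcommand{\vcars}[1]{\foreach \x/\y in {#1}{\opencell{\x}{\y}
  \draw[line width=2pt] (\x,\y-.3) -- +(0,.6);}}

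\title{A Simpler Proof that \onerush{} with Fixed Blocks\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill all but one cell of an $n\times n$ board with unit blocks, each of which
slides only horizontally, only vertically, or not at all. Brunner et al.\
proved in 2020 that deciding whether a marked block can be brought to the left
edge is PSPACE-complete. We give a simpler proof. We view the empty cell as
the tip of one path in a family of vertex-disjoint paths, and we reduce from
Nondeterministic Constraint Logic using copies of one gadget, a pair of
parallel routes. The proof needs no Subway Shuffle, no protected OR vertices,
and no win gadget.
\end{abstract}

\section{Introduction}

Rush Hour is a sliding block puzzle about a crowded parking lot. Each car
drives along its own row or its own column, and the player shuffles the cars
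until a marked one reaches the edge. Flake and Baum \cite{FB} showed that the
puzzle is PSPACE-complete with cars of lengths 2 and 3. Hearn and Demaine
\cite{HD} developed this approach into Nondeterministic Constraint Logic (NCL),
and Tromp and Cilibrasi \cite{TC} showed that length 2 is enough.

Cars of length 1 are more difficult to compute with. If there is just one
empty cell, the \emph{bubble}, the puzzle becomes a maze for a single walker,
and a graph search finds every cell that the walker can ever visit \cite{TC}.
So a reduction cannot shut the bubble out of a place where it will later be
needed. Tromp and Cilibrasi asked for the complexity of this puzzle, both with
and without fixed blocks.

Brunner, Chung, Demaine, Hendrickson, Hesterberg, Suhl, and Zeff \cite{BCD}
proved PSPACE-completeness with fixed blocks. Adapting work of De Biasi and
Ophelders \cite{DBO}, they reduce planar NCL to an oriented two-color version
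of Subway Shuffle, which they then embed in the grid. They use an edge gadget
of five interlocking cycles, an AND gadget, a five-state gadget for
``protected'' OR vertices, and a win gadget. They then go through the states of
these gadgets to check that a straying bubble does no harm. Theirs is the
simplest earlier proof we know.\footnote{We have not checked the full texts of
the related theses \cite{Bru,Hen} for variants of it.}

We prove the same theorem through a different intermediate game, which we call
\emph{Musical Paths}. Sources in a planar digraph compete for sinks along
disjoint paths, and there is one sink too few. The bubble is the tip of the
path that is looking for a sink. In this language one gadget, the \emph{ring},
does all the work: an edge is three rings, an AND vertex is one, and an
unrestricted OR vertex is two rings and a bypass. Straying is controlled by
the fact that disjoint paths cannot share a vertex. The only hardness result
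we assume is that of planar NCL.

Several ideas come from earlier work. From \cite{BCD,DBO} we take the
representation of an edge by a chain of cycles. From \cite{BCD} we also take
the dual spanning tree that delivers the bubble, the wires made of cars, and
the choice of outer face that puts the goal on the boundary. Ito et al.\
\cite{Ito} reduced NCL to rerouting disjoint paths in planar graphs, and our
edge and AND rings are in the spirit of their reduction. In their problem the
terminals are fixed and any path may be rerouted at any time; we do not use
their theorem.

Section~\ref{sec:basics} defines the problems. Section~\ref{sec:paths} reduces
NCL to Musical Paths, and Section~\ref{sec:rush} draws Musical Paths on a Rush
Hour board. Section~\ref{sec:open} lists open problems.

\section{Basics}\label{sec:basics}

\begin{definition}
In \emph{\onerush{} with fixed blocks}, each cell of a square board is empty or
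holds a horizontal car, a vertical car, or a fixed block. A move slides a car
one step along its axis into an empty cell. The question is whether a marked
car can reach the leftmost column.
\end{definition}

\begin{definition}
An \emph{AND/OR graph} is a cubic graph with edge weights in which each vertex
is an AND (incident weights $1,1,2$) or an OR (incident weights $2,2,2$). A
\emph{configuration} is an orientation that gives every vertex incoming weight
at least~$2$. \emph{NCL} asks, for a given configuration and edge $e^*$,
whether $e^*$ can be reversed by reversing one edge at a time and passing only
through configurations.
\end{definition}

\begin{theorem}[Hearn and Demaine \cite{HD}]\label{thm:ncl}
NCL is PSPACE-complete on simple planar AND/OR graphs.
\end{theorem}

\begin{definition}
\emph{Musical Paths} is played on a connected plane digraph. Every vertex is a
\emph{source} (in-degree $0$), a \emph{sink} (in-degree $2$, out-degree $0$),
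or an \emph{inner} vertex (in-degree $2$, out-degree $1$ or $2$). There is one
more source than there are sinks.

In a \emph{position}, one source is \emph{active}, and every other source has a
\emph{thread}, a directed path from it to a sink. The threads are
vertex-disjoint, so they occupy all the sinks. In a \emph{move}, the active
source \emph{takes} a sink $t$: it chooses as its thread a directed path to $t$
that meets the existing threads only in $t$. The old thread ending at $t$ is
erased, and its source, now \emph{evicted}, becomes active.

We are given a position and an unused \emph{target arc}, whose head has exactly
one outgoing arc, leading to a sink. The question is whether some sequence of
moves puts the target arc on a thread.
\end{definition}

\begin{lemma}\label{lem:pspace}
Musical Paths and \onerush{} with fixed blocks belong to PSPACE.
\end{lemma}

\begin{proof}
A solution can be guessed move by move while storing only the current position.
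Apply Savitch's theorem \cite{Sav}.
\end{proof}

\section{Musical Paths is PSPACE-complete}\label{sec:paths}

\begin{theorem}\label{thm:paths}
Musical Paths is PSPACE-complete.
\end{theorem}

We reduce from Theorem~\ref{thm:ncl}. Let $G$ be a simple plane AND/OR graph,
which we may assume connected, and let $e^*$ initially point to $v^*$.

\paragraph{Rings.}
A \emph{ring} $R$ has a source $s_R$, a \emph{hub} $h_R$, a sink $t_R$, an arc
$h_Rt_R$, and two internally disjoint directed \emph{routes} from $s_R$ to
$h_R$. The interior vertices of the routes are \emph{gates}, and rings interact
by sharing gates. When describing moves we identify a ring with its source.
The ring is \emph{home} if its thread follows one of its routes and continues
to $t_R$. Replace the edges and vertices of $G$ as in Figure~\ref{fig:rings}.

\begin{itemize}
\item An edge $uv$ becomes a row of gates $g_0,g_1,g_2,g_3$ and three rings
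$R_1,R_2,R_3$, where $R_i$ has one route through $g_{i-1}$ and one through
$g_i$. We call $R_2$ the \emph{middle} ring, $R_1$ and $R_3$ the \emph{outer}
rings, and $g_0$ and $g_3$ the \emph{end gates} at $u$ and $v$. The three sinks
lie on one side of the edge and the three sources on the other.
\item An AND vertex becomes a ring. One route passes through the end gate of
the weight-2 edge, and the other through the end gates of both weight-1 edges.
\item An OR vertex with end gates $a,b,c$ becomes two rings that share a new
gate $x$. Ring $A$ has routes through $a$ and through $x$, and ring $B$ has
routes through $x$ and through $b$. We add the \emph{bypass}
$s_A\to c\to t_B$.
\end{itemize}
The end gates lie on the outer boundary of each vertex gadget, so the drawing
is planar.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.82,>=stealth]
\foreach \i in {0,1,2,3} \node[gate] (g\i) at (2*\i,0) {$g_\i$};
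\node[vtx] (p) at (3,3.3) {};
\foreach \i/\j in {1/0,2/1,3/2}{
  \node[vtx] (s\i) at (2*\i-1,-1) {$s_\i$};
  \node[vtx] (h\i) at (2*\i-1,1) {$h_\i$};
  \node[vtx] (t\i) at (2*\i-1,2.2) {$t_\i$};
  \draw[thr] (s\i)--(g\j); \draw[thr] (g\j)--(h\i); \draw[thr] (h\i)--(t\i);
  \draw[free] (s\i)--(g\i); \draw[free] (g\i)--(h\i);
  \draw[port] (p)--(t\i);}
\draw[port] (s2)--(2.3,-2.2); \draw[port] (s2)--(3.7,-2.2);
\node at (3,-3) {(a)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.82,>=stealth]
\node[vtx] (s) at (0,-2.1) {$s$};
\node[gate] (w) at (-1.1,-.55) {$2$};
\node[gate] (r) at (1.1,-1.2) {$1$};
\node[gate] (q) at (1.1,.1) {$1$};
\node[vtx] (h) at (0,1) {$h$};
\node[vtx] (t) at (0,2.2) {$t$};
\draw[thr] (s)--(w); \draw[thr] (w)--(h); \draw[thr] (h)--(t);
\draw[free] (s)--(r); \draw[free] (r)--(q); \draw[free] (q)--(h);
\draw[port] (0,3.3)--(t);
\node at (0,-3) {(b)};
\end{tikzpicture}\hfil
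\begin{tikzpicture}[scale=.82,>=stealth]
\node[gate] (a) at (-2,0) {$a$}; \node[gate] (x) at (0,0) {$x$};
\node[gate] (b) at (2,0) {$b$}; \node[gate] (c) at (-1,-2.2) {$c$};
\node[vtx] (sA) at (-1,-1) {$s_A$}; \node[vtx] (hA) at (-1,1) {$h_A$};
\node[vtx] (tA) at (-1,2.2) {$t_A$}; \node[vtx] (sB) at (1,1) {$s_B$};
\node[vtx] (hB) at (1,-1) {$h_B$}; \node[vtx] (tB) at (1,-2.2) {$t_B$};
\foreach \p/\q in {sA/a,a/hA,sA/x,x/hB,sB/b,b/hB,hB/tB} \draw[free] (\p)--(\q);
\foreach \p/\q in {sA/c,c/tB,sB/x,x/hA,hA/tA} \draw[thr] (\p)--(\q);
\draw[port] (-1,3.3)--(tA);
\node at (0,-3) {(c)};
\end{tikzpicture}
\caption{Gates are squares, threads are bold, and porter arcs are dashed.
(a) An edge pointing right, whose middle ring is the porter of the face below.
(b) An AND vertex, with gates labeled by weight. (c) An OR vertex using its
bypass.}
\label{fig:rings}
\end{figure}

\paragraph{Porters.}
Fix a rooted spanning tree of the dual of $G$. If an edge of $G$ is dual to a
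tree edge, draw it with its sinks in the parent face, and call its middle ring
the \emph{porter} of the child face. The porter of the root face is one new
source. For every sink other than the sinks $t_B$ of OR gadgets, add a
\emph{porter arc} to it from the porter of the face containing it. The arcs
added in each face form a star, so planarity is preserved. Every vertex other
than a source now has in-degree~2. The target arc goes from the end gate of
$e^*$ at $v^*$ to the hub of the adjacent outer ring.

\paragraph{Settled positions.}
An OR gadget is \emph{at rest} if $A$ and $B$ are both home, or if their threads
are the bypass and $s_B\,x\,h_A\,t_A$, respectively. In both cases $h_A$ is
occupied. A position is \emph{settled at face $f$} if
\begin{itemize}
\item the porter of $f$ is active;
\item the thread of each earlier porter on the tree path from the root to $f$
is its porter arc to the sink of the next porter on that path;
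\item every OR gadget is at rest, and all remaining rings are home.
\end{itemize}
A vertex of $G$ \emph{claims} an incident edge if a thread of its gadget
occupies that edge's end gate. In a settled position every vertex claims weight
at least~2. This is clear for an AND. An OR gadget either uses $c$, or has
both rings home, and then at most one of them uses $x$.

A position \emph{represents} a configuration if it is settled at the root, the
rings of each edge occupy all its gates except the end gate at its head, and
each OR vertex claims exactly one edge. Every configuration has such a
position: let each vertex claim one incoming weight-2 edge or two incoming
weight-1 edges. The game starts in a position representing the given
configuration. The construction takes polynomial time, so
Theorem~\ref{thm:paths} follows from Lemmas~\ref{lem:pspace},
\ref{lem:complete}, and~\ref{lem:sound}.

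\begin{lemma}\label{lem:complete}
If $e^*$ can be reversed, then the game can be won.
\end{lemma}

\begin{proof}
From a position settled at the root we can \emph{visit} any sink that has a
porter arc: the porters along the tree path evict one another, and the last one
takes that sink. Once the sink is retaken, the porters go home by their old
routes. These are still free, because the outer rings of their edges have not
moved. A visit lets the evicted ring switch to its other route, if that route
is free.

In a representing position, any vertex can change its claim to another incoming
weight-2 edge or to two incoming weight-1 edges, since their end gates are free.
An AND needs one visit. For an OR there are three cases.
\begin{itemize}
\item From $a$ or $b$ to $c$: visit $t_A$. Ring $A$ takes the bypass, and $B$
follows $s_B\,x\,h_A\,t_A$.
\item From $c$ to $a$ or $b$: visit $t_A$. Ring $B$ goes home and then $A$ goes
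home, one through the desired gate and the other through $x$.
\item Between $a$ and $b$: switch the ring that is on $x$, and then the other
one. To switch $A$, visit $t_A$. To switch $B$, visit the sink of the outer
ring at $c$. That ring takes $t_B$ through $c$, then $B$ goes home by its other
route, and the outer ring goes home as before.
\end{itemize}

Now consider an NCL move that reverses an edge pointing to $v$. The other
incoming edges of $v$ have weight at least 2, so we first make $v$ claim only
such edges. Then we switch the three rings of the edge toward $v$, nearest
first. The result represents the new configuration. The first reversal of
$e^*$ uses the target arc.
\end{proof}

For the converse, call the moves from one settled position to the next (or to
the end of play) a \emph{round}.

\begin{lemma}\label{lem:round}
In a round, the threads of at most one vertex gadget change. A new thread
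enters the hub of an outer ring only when that ring goes home. Such a move ends
the round and leaves all three rings of that edge home.
\end{lemma}

\begin{proof}
A new thread cannot pass through the hub of a ring that is home. Apart from
porter arcs, every arc leaving a middle ring or a vertex gadget ends at the hub
of an outer ring. So while the outer rings are home, a middle ring or AND ring
can only go home or use a porter arc, and the rings of an OR gadget can only
take its sinks $t_A$ and $t_B$.

Suppose that the round starts settled at $f$. If the porter of $f$ goes home,
or takes the sink of another porter, the position is settled again. Otherwise
it takes a sink $t_R$ in $f$, where $R$ is not a porter.

\emph{Case 1: $R$ is a middle ring or an AND ring.} Then $R$ goes home, which
ends the round.

\emph{Case 2: $R$ is the ring $A$ of an OR gadget.} Now either (i) $A$ is active
and $B$ is home, or (ii) $B$ is active and $A$ is on the bypass. In (i), $h_B$
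is occupied, so $A$ goes home or takes the bypass, which gives (ii). In (ii),
$B$ goes home, which gives (i), or follows $s_B\,x\,h_A\,t_A$. So the gadget is
at rest when $t_A$ is retaken, and the round ends.

\emph{Case 3: $R$ is an outer ring.} The middle ring of its edge is home,
because its sink also lies in $f$, whereas a porter that is not home has its
sink in a proper ancestor of $f$. So $R$ either goes home or passes through its
end gate into a vertex gadget. The hubs of AND rings, the hubs $h_A$, and the
other outer hubs are occupied, so in the latter case $R$ takes the sink $t_B$
of an OR gadget.

The evicted ring must retake $t_B$, because $h_A$ is still occupied and the only
free outer hub lies behind the end gate that $R$ occupies. If the evicted ring
is $B$, it goes home. If it is $A$, then $A$ was on $c$, so $R$ came through $b$
and $h_B$, and $A$ can only resume the bypass. Either way the gadget is at rest
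and $R$ is active again. The round ends when $R$ goes home.
\end{proof}

\begin{lemma}\label{lem:sound}
If the game can be won, then $e^*$ can be reversed.
\end{lemma}

\begin{proof}
When the three rings of an edge are home, they occupy three of its four gates,
so an outer ring occupies an end gate. This holds initially, and by
Lemma~\ref{lem:round} it holds again whenever an outer ring of the edge returns
home. Hence in every reachable settled position, no edge is claimed by both of
its ends.

Call an orientation \emph{compatible} with a settled position if every claimed
edge points to the vertex that claims it. Such an orientation is a
configuration. We follow the play while maintaining a compatible configuration,
starting with the given one. A round changes the claims of at most one vertex
$v$. Reverse, one at a time, the newly claimed edges that do not yet point to
$v$. None of them is claimed by its other end, so all these orientations are
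compatible with the old position, and the reversals are legal. The last
orientation is compatible with the new position.

By Lemma~\ref{lem:round}, a winning move yields a settled position in which an
outer ring occupies the end gate of $e^*$ at $v^*$. So $v^*$ does not claim
$e^*$. If $e^*$ still points to $v^*$, we can now reverse it.
\end{proof}

\section{\onerush{} is PSPACE-complete}\label{sec:rush}

\begin{theorem}\label{thm:main}
\onerush{} with fixed blocks is PSPACE-complete, even when the $n\times n$ board
has exactly one empty cell.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pspace} and Theorem~\ref{thm:paths}, it suffices to reduce
from Musical Paths.

\paragraph{The board.}
All cells are fixed blocks except the following \emph{open} cells; see
Figure~\ref{fig:bars}.
\begin{itemize}
\item Each sink is one cell.
\item Each inner vertex $v$ is a \emph{bar} of five cells $v_1,\dots,v_5$, from
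left to right.
\item Each source or inner vertex $v$ has a tree $T_v$ of cells, which contains
$v_3$ if $v$ is inner. For each arc $vw$ the tree has a leaf, the \emph{end} of
that arc. The end is the cell $w$ if $w$ is a sink. If $w$ is inner, its two
incoming arcs end at $w_1$ and $w_5$.
\end{itemize}
Trees meet bars only vertically. At a sink, one tree arrives horizontally and
the other vertically. No other cells are shared, and two open cells share a
side only if they are neighbors in a tree or a bar. For the head $z$ of the
target arc we shorten the bar by omitting $z_2$ and $z_4$. The target arc ends
at $z_1$, which lies in the leftmost column.

To find such a layout, replace each source of large degree by a binary tree.
A connected plane graph of maximum degree 4 has an orthogonal grid drawing of
polynomial size with the same embedding and outer face, computable in
polynomial time \cite{Tam}. Enlarge this drawing by a constant factor and
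rebuild the neighborhood of each vertex. Every cyclic order of arcs at a bar
is realizable, since $T_v$ may leave $v_3$ upward, downward, or both. Choose as
outer face the one that touches $z$ between the target arc and the outgoing
arc. We can then pull $z$ through that face, with its three wires trailing,
to the left of everything else, reflecting the drawing if necessary. Finally,
pad the board to a square with fixed blocks.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!55] (-.5,-2.5) rectangle (6.5,2.5);
\opencell{0}{1}
\hcars{1/1,2/0,3/0,4/0,5/1,6/1}
\vcars{1/0,5/0,3/1,3/2,3/-1,3/-2}
\node at (3,-3.3) {(a)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.55]
\fill[gray!55] (-.5,-2.5) rectangle (6.5,2.5);
\opencell{3}{-2}
\hcars{0/1,1/0,2/0,4/0,5/1,6/1}
\vcars{1/1,3/0,5/0,3/1,3/2,3/-1}
\node at (3,-3.3) {(b)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.55]
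\fill[gray!55] (-.5,-2.5) rectangle (3.5,2.5);
\hcars{2/0}
\vcars{0/0,0/1,0/2,2/1,2/2,1/0,1/-1,1/-2}
\draw (2,0) circle (.42);
\draw[line width=1.5pt] (-.5,-2.7)--(-.5,2.7);
\node at (1.5,-3.3) {(c)};
\end{tikzpicture}
\caption{Gray cells are fixed, and dashes are cars. (a) The bar of an unused
vertex $v$, with the bubble approaching from the left. (b) The bubble has
entered $T_v$, and $v_3$ now blocks entry from the right. (c) The short bar of
$z$ at the edge of the board, entered at $z_5$. The marked car is circled.}
\label{fig:bars}
\end{figure}

\paragraph{The cars.}
A \emph{partial move} is a position together with a directed path $Q$ that
starts at the active source and avoids all threads. The last vertex of $Q$ is
the \emph{tip}. A vertex or arc is \emph{used} if it lies on $Q$ or on a thread.
A tree \emph{points to} its cell $y$ if each of its other cells holds a car
aligned with the first step of the tree path to $y$. A board \emph{encodes} the
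partial move if it is filled by these rules.
\begin{enumerate}
\item The bubble lies in the tree of the tip, and this tree points to the
bubble.
\item Every other tree $T_v$ points to the end of the used arc leaving $v$, or
to $v_3$ if $v$ is unused.
\item The bar of $v$ has horizontal cars in all but two cells. The exceptions
are $v_1,v_5$ if $v$ is unused; $v_3,v_5$ if $v$ is entered at $v_1$; and
$v_1,v_3$ if $v$ is entered at $v_5$.
\end{enumerate}
These rules put exactly one car in each open cell other than the bubble.
Indeed, the end of an arc gets a car from its tree when the arc is unused, and
otherwise from the bar or from the other tree at the sink. The cell $v_3$ gets
a car from $T_v$ when $v$ is used, and otherwise from the bar. The initial
board encodes the initial position, with $Q$ a single vertex. We mark the only
horizontal car on the bar of~$z$.

\paragraph{The moves.}
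Every step of the bubble is along a tree or along a bar.

Any tree containing the bubble points to it. So the bubble can step to any
neighbor in that tree, after which the tree again points to the bubble. Within
the tree of the tip, this leaves the partial move unchanged. The bubble lies in
a second tree only when it is at a sink $t$. That board also encodes the result
of taking $t$: the path $Q$ extended to $t$ is a thread, and the evicted thread
without its last arc is the new $Q$. The second tree is the tree of the new
tip.

When the bubble reaches a bar, it is in one of the two exceptional cells, and
the other holds a vertical car. The bubble can slide along the bar as far as
that car, and can leave the bar only at $v_1$, $v_3$, or $v_5$. So it can cross
between $v_1$ and $v_3$ exactly when the vertical car is at $v_5$, and
symmetrically. By rule~3, it can therefore cross from the end of an arc $uv$
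to $v_3$ exactly when $v$ is unused, and the resulting board encodes $Q$
extended by $uv$. From $v_3$ it can cross only to the end of the last arc of
$Q$, which removes that arc from $Q$.

Thus the bubble can extend $Q$, shorten $Q$, or complete a move, and can do
nothing else. Since $Q$ can be shortened to a single vertex and then extended
freely, the partial moves encoded by reachable boards are exactly those whose
position is reachable in Musical Paths.

The marked car never leaves its bar, and by rule~3 it is at $z_1$ exactly when
the target arc is used. If $Q$ uses that arc, then $Q$ can be completed to a
move, because $z$ has an arc to a sink. Hence the marked car can reach the left
edge if and only if the Musical Paths instance can be won.
\end{proof}

\section{Open Problems}\label{sec:open}

As far as we know, the complexity of \onerush{} without fixed blocks
\cite{HD,TC} is still open. Our proof relies on fixed blocks to keep the trees
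apart. With no fixed blocks and one bubble, the cells that the bubble can reach
form a rectangle \cite{BCD}, so such separation is unavailable. One can also
ask whether Theorem~\ref{thm:main} holds for rectangular boards of constant
height.

\end{document}
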